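# The Monge–Ampère equation with $L^p$ densities on almost complex manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harvey and Lawson solved the Dirichlet problem for $(i\partial\bar\partial u)^n=f\lambda$ on almost complex manifolds for continuous $f\ge0$. We solve it for $f\in L^2$ in every dimension, and for $f\in L^p$, $p>1$, in complex dimension two. We also prove stability and Hölder estimates. In complex dimension at least three we show that solvability for all $p>1$ fails for *every* non-integrable structure. Thus Kołodziej's theorem holds on $(X,J)$ if and only if $\dim_{\mathbb C}X\le2$ or $J$ is integrable.

## 1. Introduction

Let $(X,J)$ be a smooth almost complex manifold of real dimension $2n\ge4$, with a smooth positive volume form $\lambda$. A domain $\Omega\Subset X$ is *strictly pseudoconvex* if $\Omega=\{\rho<0\}$, where $\rho$ is smooth and strictly plurisubharmonic (psh) near $\bar\Omega$, and $d\rho\ne0$ on $\partial\Omega$. Write $\omega_u=i\partial\bar\partial u$ and $\mathrm{MA}(u)=\omega_u^n/\lambda$. On such a domain we study
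$$u\ \text{psh},\qquad \mathrm{MA}(u)=f\ \text{ in }\Omega,\qquad u=\varphi\ \text{ on }\partial\Omega. \tag{1.1}$$

### Known results

Harvey and Lawson [HL, Theorem 7.5] proved that (1.1) has a unique viscosity solution when $f\ge0$ and $\varphi$ are continuous. Pliś [P1] obtained smooth solutions for smooth data with $f>0$. His second order estimate was corrected by Chu, Tosatti and Weinkove [CTW], who also solved the equation on closed manifolds. Chu [Ch] proved $C^{1,1}$ estimates in degenerate cases. For $n=2$, Pliś [P2, P3] defined $\omega_u^2$ as a measure for bounded psh functions and developed a capacity theory.

Much more is known in $\mathbb C^n$. Cegrell and Persson [CP] treated $f\in L^2$. Kołodziej [K] obtained continuous solutions for $f\in L^p$ for every $p>1$. Guedj, Kołodziej and Zeriahi [GKZ] proved their Hölder continuity under conditions at the boundary. I am not aware of an earlier existence theorem for unbounded densities with $J$ non-integrable, or of an earlier obstruction to one.

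### New results

For $n\ge3$ no Bedford–Taylor product is available, so we use a definition of viscosity type. Psh functions are assumed not to be identically $-\infty$ on any component.

**Definition.** Let $0\le f\in L^1_{\rm loc}$. A *subsolution for $f$* is a psh function $v$ such that the absolutely continuous part of the positive current $\omega_v$ satisfies $(\omega_v)_{ac}^n\ge f\lambda$ almost everywhere. A continuous subsolution $u$ is a *solution* if there is no subsolution $v$ for $f$, on any open subset, such that $v-u$ has a strict local maximum.

**Theorem A.** *Let $\Omega$ be strictly pseudoconvex. Suppose that $q=2$, or that $n=2$ and $1<q<\infty$.*

1. *For all $0\le f\in L^q(\Omega)$ and $\varphi\in C(\partial\Omega)$, problem (1.1) has a unique solution $U(f,\varphi)\in C(\bar\Omega)$. For $f\in C(\bar\Omega)$ it is the Harvey–Lawson solution.*
2. *With $C$ independent of the data,*
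$$\|U(f,\varphi)-U(g,\psi)\|_\infty\le\|\varphi-\psi\|_\infty+C\|f-g\|_q^{1/n}. \tag{1.2}$$
*In particular $U(f,\varphi)$ is a uniform limit of classical solutions.*
3. *If $f\in L^p$ with $p>q$ and $\varphi$ is Hölder continuous, then $U(f,\varphi)$ is Hölder continuous on $\bar\Omega$.*
4. *If $n=2$, then $U(f,\varphi)$ is also the unique psh function in $C(\bar\Omega)$ with boundary values $\varphi$ whose Monge–Ampère measure in the sense of Pliś is $f\lambda$.*

**Theorem B.** *Let $n\ge3$. In each of the following cases there is a function $0\le f\in L^p$ that has no subsolution, bounded or not, on any neighbourhood of $x_0$.*

*(a) $J$ is any almost complex structure whose Nijenhuis tensor is nonzero at $x_0$, and*
$$1<p<1+\frac1{8n-5}.$$

*(b) $1\le m\le (n-1)/2$, $x_0=0$, $J$ is the structure on $\mathbb C_\zeta\times\mathbb C_z^{n-m-1}\times\mathbb C^m_w$ with $(1,0)$-forms*
$$d\zeta,\qquad dz_k,\qquad dw_j+(\operatorname{Im}\zeta)\,d\bar z_j\quad(1\le j\le m), \tag{1.3}$$
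*and*
$$1<p<\frac{3m+1}{2m+1}.$$

The a priori estimate behind these results is
$$\|u\|_\infty\le C\,\|\mathrm{MA}(u)\|_q^{1/n}\quad\text{for all strictly psh }u\in C^\infty(\bar\Omega)\text{ with }u|_{\partial\Omega}=0. \tag{$E_q$}$$

**Corollary C.** *The following are equivalent.*

1. *$(E_q)$ holds on every strictly pseudoconvex $\Omega\Subset X$ for every $q>1$.*
2. *On every such $\Omega$, (1.1) has a solution in $C(\bar\Omega)$ for all $q>1$, $0\le f\in L^q$ and $\varphi\in C(\partial\Omega)$.*
3. *$n=2$ or $J$ is integrable.*

After rescaling $w$, the structure (1.3) is an arbitrarily small real-analytic perturbation of the standard structure on the unit ball.

Let $p_n$ be the infimum of the exponents that work for all structures in dimension $n$. We obtain
$$p_2=1,\qquad \tfrac43\le p_n\le2\quad(n\ge3),\qquad \liminf_{n\to\infty} p_n\ge\tfrac32 .$$
The exact value of $p_n$ for $n\ge3$ is not determined here.

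The estimate $(E_2)$ is a variant of a known argument. The main new steps are $(E_q)$ on surfaces (§3), the Hölder estimate (§5), and the obstruction (§6).

## 2. Preliminaries

An upper semicontinuous function is psh if its composition with every $J$-holomorphic disc is subharmonic. Equivalently, every smooth function $\psi$ touching it from above has $\omega_\psi\ge0$ at the point of contact. A psh function $v$ is locally integrable, satisfies $\omega_v\ge0$ as a current, and equals its essential upper limit at every point. See [HL, Theorems 6.2 and 8.2], [Pa] and [HLP].

For smooth $u$ let $H(u)(\xi,\xi)=2\omega_u(\xi,J\xi)$ be the real form of the complex Hessian. In coordinates [HL, Proposition 4.2],
$$H(u)(\xi,\xi)=D^2u(\xi,\xi)+D^2u(J\xi,J\xi)+Du\cdot\Gamma(\xi),\qquad \Gamma(\xi)=(\nabla_{J\xi}J)\xi-(\nabla_\xi J)J\xi. \tag{2.1}$$
If $F(\tau)$ is a $J$-holomorphic disc and $\xi=\partial F/\partial(\operatorname{Re}\tau)$, then $\Delta(u\circ F)=H(u)(\xi,\xi)$. Where $H(u)\ge0$,
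$$\omega_u^n=2^{-n}n!\,\big(\det\nolimits_{\mathbb R}H(u)\big)^{1/2}dV, \tag{2.2}$$
with $dV$ the Lebesgue measure of the chart.

We use the following result.

**Smooth existence theorem** ([P1], corrected in [CTW]; see [P3, §2.2]). *If $\Omega$ is strictly pseudoconvex, $0<f\in C^\infty(\bar\Omega)$ and $\varphi\in C^\infty(\partial\Omega)$, then (1.1) has a unique classical solution in $C^\infty(\bar\Omega)$.*

For a smooth positive $(1,1)$-form $\beta$ with $\beta^n=\lambda$, put $L_\beta h=\omega_h\wedge\beta^{n-1}/\lambda$. This operator is elliptic, has smooth coefficients, and has no zeroth order term. By the arithmetic–geometric mean inequality, every $(1,1)$-form $\theta\ge0$ satisfies
$$(\theta^n/\lambda)^{1/n}=\inf_\beta\ \theta\wedge\beta^{n-1}/\lambda, \tag{2.3}$$
and a fixed countable family of forms $\beta$ suffices. The singular part of $\omega_v$ is positive. Hence a psh function $v$ is a subsolution for $f$ exactly when $L_\beta v\ge f^{1/n}$ as distributions for all $\beta$. We record two consequences.

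- **(S1)** If $v,v'$ are subsolutions for $f,f'$, then $v+v'$ is a subsolution for $f+f'$.
- **(S2)** If subsolutions $v_j$ for $f_j$ converge uniformly to $v$, and $f_j\to f$ in $L^1$, then $v$ is a subsolution for $f$.

**Lemma 2.1.** *Let $v$ be a subsolution for a continuous function $g$ near $x$. If $\psi$ is smooth and $v-\psi$ has a local maximum at $x$, then $\omega_\psi(x)\ge0$ and $\mathrm{MA}(\psi)(x)\ge g(x)$.*

*Proof.* The first assertion holds because $v$ is psh. If the second fails, (2.3) gives $\beta$ and $c>0$ with $L_\beta(v-\psi)\ge c$ near $x$. For small $\eta>0$, the function $h=v-\psi-\eta|\cdot-x|^2$ satisfies $L_\beta h\ge0$ as a distribution, and it equals its essential upper limit. By [HL, Theorems A.4 and A.7], $L_\beta h\ge0$ in the viscosity sense. But $h(x)-\eta|\cdot-x|^2$ touches $h$ from above at $x$ and has $L_\beta<0$ there. ∎

**Lemma 2.2.** *Let $u\in C^\infty(\bar\Omega)$ be psh, and let $v$ be a subsolution for $\mathrm{MA}(u)$ on an open set $G\subset\Omega$. If $\limsup(v-u)\le0$ at $\partial G$, then $v\le u$ on $G$.*

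*Proof.* Otherwise $v-(u-\eta\rho)$ has an interior maximum for small $\eta>0$. At that point Lemma 2.1 gives $\omega_{u-\eta\rho}\ge0$ and $\mathrm{MA}(u-\eta\rho)\ge\mathrm{MA}(u)$. This is impossible because $\omega_\rho>0$. ∎

Let $B_r\subset\mathbb C^n$ be the ball of radius $r$ about $0$, let $B=B_1$, and let $J_0$ be the standard structure. Call $J$ *$\varepsilon$-standard* if $\|J-J_0\|_{C^2(\bar B)}\le\varepsilon$. Around the points of a compact set we can choose charts, with uniform bounds, in which $J=J_0$ at the centre. The ball of radius $\varepsilon$ in such a chart, rescaled to $B$, carries a $C\varepsilon$-standard structure. Below, $\varepsilon_0$ is a small dimensional constant. In particular $|x|^2-1$ is uniformly strictly psh for $\varepsilon_0$-standard structures.

**Lemma 2.3.** *There are $c,C>0$ such that, for every $\varepsilon_0$-standard $J$ and every psh function $u\le0$ on $B$ with $0<\|u\|_{L^1(B)}<\infty$,*
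$$\int_{B_{1/20}}\exp\big(-c\,u/\|u\|_{L^1(B)}\big)\,dV\le C .$$

*Proof.* We recall the construction of discs from [NW]. The equation for a $J$-holomorphic disc is $F_{\bar\tau}+A(F)\overline{F_\tau}=0$, where $\|A\|_{C^1}\le C\varepsilon_0$. Let $T:L^4(\mathbb D)\to W^{1,4}(\mathbb D)\subset C(\bar{\mathbb D})$ be the Cauchy–Green transform, normalized to vanish at $0$. For $|x|\le\frac14$ and $|v|\le\frac12$, the map
$$F\longmapsto x+\tau v-T\big[A(F)\overline{F_\tau}\big]$$
is a contraction, with constant $O(\varepsilon_0)$, of a small $W^{1,4}$ ball about $x+\tau v$. Its fixed point is a disc $F_{x,v}$ in $B$ with $F_{x,v}(0)=x$. For small $\varepsilon_0$, the error $F_{x,v}(\tau)-x-\tau v$ has size at most $\frac1{100}$ and is $\frac1{100}$-Lipschitz in $v$.

Choose $x\in B_{1/20}$ with $u(x)\ge-a$, where $a=C\|u\|_{L^1(B)}$. For fixed $\frac14\le|\tau|\le\frac12$, the map $v\mapsto F_{x,v}(\tau)$ is $1$-Lipschitz. By the contraction principle its image contains the ball of radius $\frac1{10}$ about $x$. Therefore
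$$\int_{B_{1/20}}e^{-u/a}\,dV\le\int_{|v|\le1/2}e^{-u(F_{x,v}(\tau))/a}\,dV(v).$$
A subharmonic function $h\le0$ on $\mathbb D$ with $h(0)\ge-1$ satisfies $\int_{|\tau|<1/2}e^{-h}\le C$ [Hö, Theorem 4.4.5]. Integrating the displayed inequality in $\tau$ proves the lemma. ∎

## 3. Uniform estimates

### 3.1. The exponent 2

The reduction to the real Alexandrov estimate goes back to Cheng and Yau (see [CP]). We follow the local version used in [Bł], [Sz] and [CTW, §3].

**Lemma 3.1.** *If $u\in C^\infty(\bar\Omega)$ is psh, $u|_{\partial\Omega}=0$ and $M=\|u\|_\infty$, then*
$$M^{2n}\le C\int_{\{u<-M/2\}}\mathrm{MA}(u)^2\,\lambda .$$
*In particular $(E_2)$ holds. The constant is uniform for $\Omega=B$, $\lambda=dV$ and $\varepsilon_0$-standard $J$.*

*Proof.* Assume $M>0$ and normalize $-1\le\rho\le0$ on $\bar\Omega$. Put $a=M/4$ and $h=u-a\rho$. Then $h$ has a minimum $h(x_0)\le-3M/4$. Take a coordinate ball $B_r$ centred at $x_0$, with $r\le1$ and all bounds independent of $x_0$. Put $k=h+\eta a|x|^2$, where $0<\eta\le1$.

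Let $P\in\mathbb R^{2n}$ with $|P|<\eta ar$. On the boundary of $B_r\cap\Omega$ the function $k-P\cdot x$ exceeds $h(x_0)$, so it has an interior minimum. At that point
$$Dk=P,\qquad D^2k\ge0,\qquad |Dh|\le3\eta a,\qquad u\le h<-M/2 .$$
By (2.1), for a sufficiently small fixed $\eta$,
$$H(u)=aH(\rho)+H(h)\ge D^2k+J^t(D^2k)J+a(c-C\eta)I\ge D^2k .$$
Thus $\det D^2k\le C\,\mathrm{MA}(u)^2$ at these points, by (2.2). Their image under $Dk$ contains a ball of radius $\eta ar$. The area formula gives the result. ∎

### 3.2. Gluing

**Lemma 3.2.** *Let $B^1,\dots,B^N$ be balls of small radius $\varepsilon$, centred at points of $\bar\Omega$, in charts with uniform bounds. Let $u_j$ be smooth and psh on $B^j$, with $-M\le u_j\le0$. Then there is a psh function $w\in C^\infty(\bar\Omega)$ with $-CN\varepsilon^{-2}M\le w\le0$ and $\omega_w\ge\omega_{u_j}$ on $\frac14B^j\cap\bar\Omega$ for every $j$.*

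*Proof.* Let $\chi$ be smooth and convex, with $\chi=0$ on $(-\infty,-1]$ and $\chi'=1$ on $[0,\infty)$. The function
$$w_j=M\chi\big(u_j/M+2-4|x|^2/\varepsilon^2\big)$$
extends smoothly by zero outside $B^j$, and $0\le w_j\le3M$. For large $C$, the function $w_j+C\varepsilon^{-2}M\rho$ is psh on $\bar\Omega$, and its complex Hessian dominates $\omega_{u_j}$ on $\frac14B^j\cap\bar\Omega$. Sum over $j$ and subtract $3NM$. ∎

Suppose $J$ is integrable. Kołodziej [K] proved $(E_q)$ for balls in $\mathbb C^n$ and all $q>1$. Given a smooth $f>0$ on $\bar\Omega$ with $\|f\|_q=1$, extend it to a smooth positive function of norm at most $2$. Solve the equation with zero boundary values on fixed holomorphic coordinate balls whose quarters cover $\bar\Omega$. Lemma 3.2 produces a uniformly bounded subsolution $w\le0$ for $f$, and Lemma 2.2 gives $(E_q)$ on $\Omega$.

### 3.3. Surfaces

In this subsection $n=2$. The plan is to work on balls of logarithmically small radius, where the error in Stokes' formula can be absorbed. Gluing these balls costs only a logarithmic factor.

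**Lemma 3.3.** *Let $J$ be $\varepsilon$-standard on $B\subset\mathbb C^2$, with $\varepsilon\le\varepsilon_0$. Let $u\in C^\infty(\bar B)$ be psh with $u|_{\partial B}=0$. Put $M=\|u\|_\infty$ and $\mu=\int_B\omega_u^2$. Then*
$$\|u\|_{L^1(B)}^2\le C\big(M\mu^{1/2}+\varepsilon^2M^2\big).$$

*Proof.* Put $d^cu=\frac i2(\bar\partial u-\partial u)$. Then $dd^cu=\omega_u+\gamma_u$, where $\gamma_u$ has type $(2,0)+(0,2)$ and depends pointwise linearly on $du$. Here $|\gamma_u|\le C\varepsilon|du|$. Let $\rho=|x|^2-1$ and
$$D=\int_B|du|^2dV,\qquad I=\int_Bdd^cu\wedge dd^c\rho .$$

The form $\sigma=d^c\rho\wedge dd^c\rho$ is a positive volume form of bounded mass on $\partial B$. At points of $\partial B$ we have $du=a\,d\rho$ for a function $a$, hence $d^cu=a\,d^c\rho$. Stokes' theorem gives
$$I=\int_{\partial B}a\,\sigma,\qquad \int_{\partial B}a^2\sigma=\int_B(dd^cu)^2=\mu+\int_B\gamma_u^2 .$$
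By Cauchy–Schwarz, $I\le C(\mu^{1/2}+\varepsilon D^{1/2})$.

Next, $dd^cu\wedge dd^c\rho=\omega_u\wedge\omega_\rho+\gamma_u\wedge\gamma_\rho$. The first term is nonnegative and the second is $O(\varepsilon^2|du|)$. Since $du\wedge d^cu$ is a nonnegative $(1,1)$-form,
$$cD\le\int_Bdu\wedge d^cu\wedge dd^c\rho=\int_B(-u)\,dd^cu\wedge dd^c\rho\le MI+C\varepsilon^2MD^{1/2}.$$
Hence $D\le C(M\mu^{1/2}+\varepsilon MD^{1/2})$, and so $D\le C(M\mu^{1/2}+\varepsilon^2M^2)$. The Poincaré inequality finishes the proof. ∎

**Lemma 3.4.** *Let $t>0$ be small, and let $K\subset\bar\Omega$ be compact with $\lambda(K)\le t$. There is a psh function $w\in C^\infty(\bar\Omega)$ with $\mathrm{MA}(w)\ge1$ on $K$ and*
$$-Ct^{1/2}|\log t|^{16}\le w\le0 .$$

*Proof.* Put $\varepsilon=|\log t|^{-2}$. Choose $N\le C\varepsilon^{-4}$ coordinate balls $B^j$ of radius $\varepsilon$, with $J=J_0$ at their centres, such that the balls $\frac1{40}B^j$ cover $\bar\Omega$.

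Fix $j$ and rescale $B^j$ to $B$. Choose a smooth function $0\le g\le1$, supported in $B_{1/20}$, with $g=1$ on $K\cap\bar B_{1/40}$ and $\int g\,dV\le C\varepsilon^{-4}t$. Solve
$$\omega_u^2=(g+t)\,dV\ \text{ in }B,\qquad u|_{\partial B}=0 .$$
We claim that $M=\|u\|_\infty\le C\varepsilon^{-4}t^{1/2}$.

Suppose $M\ge\varepsilon^{-4}t^{1/2}$. Then $\mu^{1/2}\le C\varepsilon^{-2}t^{1/2}\le C\varepsilon^2M$, so Lemma 3.3 gives $\|u\|_{L^1}\le C\varepsilon M$. By Lemma 2.3,
$$\operatorname{vol}\big(\{u<-M/2\}\cap B_{1/20}\big)\le Ce^{-c/\varepsilon}\le Ct^2 .$$
Lemma 3.1 now gives
$$M^4\le C\int_{\{u<-M/2\}}(g+t)^2dV\le Ct^2 .$$
This proves the claim.

In the original coordinates, $u_j=C\varepsilon^2u$ satisfies $\mathrm{MA}(u_j)\ge1$ on $K\cap\frac1{40}B^j$, and $\|u_j\|_\infty\le C\varepsilon^{-2}t^{1/2}$. Lemma 3.2 gives $w$ with $\|w\|_\infty\le C\varepsilon^{-8}t^{1/2}$. ∎

**Proposition 3.5.** *If $n=2$, then $(E_q)$ holds for every $q>1$.*

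*Proof.* By homogeneity assume that $f=\mathrm{MA}(u)$ has $\|f\|_q=1$. The sets $K_k=\{f\ge2^k\}$ have measure at most $2^{-kq}$. For $k\ge k_0$, with $k_0$ independent of $f$, let $w_k$ be given by Lemma 3.4 for $K_k$ and $t=2^{-kq}$. Choose $C_0$ with $\mathrm{MA}(C_0\rho)\ge2^{k_0}$, and put
$$w=C_0\rho+\sum_{k\ge k_0,\ K_k\ne\emptyset}2^{(k+1)/2}w_k .$$
The sum is finite, $w\le0$, and $\mathrm{MA}(w)\ge f$. By Lemma 2.2,
$$\|u\|_\infty\le\|w\|_\infty\le C+C\sum_{k\ge1}k^{16}\,2^{-k(q-1)/2}.$$
The right side is finite and independent of $f$. ∎

## 4. Existence, uniqueness and stability

### Proof of Theorem A(1) and A(2)

We assume only that $(E_q)$ holds on $\Omega$, with $q<\infty$.

Let $u,v$ be the classical solutions with smooth data $(f,\varphi)$ and $(g,\psi)$, where $f,g>0$. Take a smooth $h>|f-g|$, and let $w$ be the classical solution with data $(h,0)$. By (S1) and Lemma 2.2,
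$$v+w-\|\varphi-\psi\|_\infty\le u .$$
Apply $(E_q)$ to $w$, let $h\to|f-g|$, and interchange $u$ and $v$. This proves (1.2) for smooth data.

By density, the solution operator extends to all $0\le f\in L^q$ and $\varphi\in C(\partial\Omega)$, and (1.2) persists. The function $U=U(f,\varphi)$ is continuous on $\bar\Omega$ and equals $\varphi$ on $\partial\Omega$. It is a subsolution by (S2). Also
$$-C\|f\|_q^{1/n}\le U(f,0)\le0 .$$

**Lemma 4.1.** *If $v$ is a subsolution for $f$ on an open set $G\subset\Omega$ and $\limsup(v-U)\le0$ at $\partial G$, then $v\le U$ on $G$.*

*Proof.* Let $u_j\to U$ be classical solutions with densities $f_j\to f$ in $L^q$. By (S1),
$$v+U(|f-f_j|,0)-\|U-u_j\|_\infty$$
is a subsolution for $f_j$. It is at most $u_j$ by Lemma 2.2. Let $j\to\infty$. ∎

Applying Lemma 4.1 on small balls shows that $U$ is a solution.

Let $u\in C(\bar\Omega)$ be another solution of (1.1). Then $u\le U$ by Lemma 4.1. If $u\ne U$, then $U+\eta\rho-u$ has an interior maximum at some point $x$, for small $\eta>0$. For $0<\eta'\ll\eta$, the function $v=U+\eta\rho-\eta'|\cdot-x|^2$ is a subsolution near $x$, and $v-u$ has a strict maximum there. This contradiction proves uniqueness.

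Finally, let $f\in C(\bar\Omega)$. Lemma 2.1 shows that $U$ is a viscosity subsolution. Suppose a $C^2$ function $\psi$ touches $U$ from below at $x$, with $\omega_\psi(x)>0$ and $\mathrm{MA}(\psi)(x)>f(x)$. Then $\psi-\eta|\cdot-x|^2$ contradicts the definition of a solution. So $U$ is the viscosity solution of [HL]. ∎

### Proof of Theorem A(4)

Pliś's measure $\omega_u^2$ is defined by applying linear differential operators to expressions quadratic in $du$ [P2, §5.1]. It is therefore continuous under $W^{1,2}_{\rm loc}$ convergence.

Suppose smooth psh functions $u_j$ converge locally uniformly. Fix $L=L_\beta$ and a cutoff $\chi\ge0$, and put $h=u_j-u_k$. Then
$$L(h^2)\ge2hLh+c|dh|^2,\qquad \int\chi|Lh|\lambda\le\int\chi L(u_j+u_k)\lambda\le C .$$
Hence $\int\chi|dh|^2\lambda\le C\sup_{\operatorname{supp}\chi}|h|$. So the $u_j$ converge in $W^{1,2}_{\rm loc}$, and their Monge–Ampère measures converge weakly. In particular $\omega_U^2=f\lambda$.

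For uniqueness, let $u,v\in C(\bar\Omega)$ be psh, with equal boundary values and equal measures. Suppose $v>u$ somewhere. After a common affine normalization, $0<v<1$. As in [P3], we use a square to absorb the torsion terms. Fix $\eta>0$ so small that
$$v'=v+\eta(v^2+\rho-1)\le v$$
still exceeds $u$ somewhere. For small $s>0$ put $k=\max(v'-u)-s>0$ and $h=(v'-u-k)_+$. Then $h$ has compact support, $h\not\equiv0$, and $h\le s$.

We first compute as if $u,v$ were smooth. Constants may depend on $\eta$, but not on $s$ or on derivatives of $u,v$. Integration by parts gives
$$\int h\big[(dd^cv')^2-(dd^cu)^2\big]=-\int dh\wedge d^ch\wedge(\omega_{v'}+\omega_u)\le-c\int|dh|^2\lambda .$$
Since $\omega_{v'}\ge\omega_v+\eta(2\,dv\wedge d^cv+\omega_\rho)$, we have $\omega_{v'}^2\ge\omega_v^2+c(1+|dv'|^2)\lambda$. On $\{h>0\}$ we also have
$$|\gamma_{v'}^2-\gamma_u^2|\le C\big(|dh|^2+|dh||dv'|\big).$$
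Thus, on that set,
$$(dd^cv')^2-(dd^cu)^2\ge\omega_v^2-\omega_u^2+(c-C|dh|^2)\lambda .$$
If $h\le2s$ and $s$ is small, these inequalities give
$$c\int h\,\lambda\le\int h\,(\omega_u^2-\omega_v^2).$$

Continuous psh functions on $\Omega$ are locally uniform limits of smooth ones [P2, Theorem 3.1]. Apply the last inequality to such approximants near $\{v'-u\ge k\}$, keeping $k$ fixed, and pass to the limit. We get $\int h\lambda\le0$, a contradiction. ∎

## 5. Hölder continuity

We prove Theorem A(3), again assuming only $(E_q)$. Let $q<p<\infty$ and $\varphi\in C^{0,a}(\partial\Omega)$, where $0<a\le1$. Put
$$b=\min\Big(\frac a2,\ 1-\frac qp\Big),\qquad \gamma=\frac1n\Big(\frac1q-\frac1p\Big).$$
By (1.2), it suffices to bound a Hölder norm of a classical solution $u$ in terms of $\|f\|_p$ and $\|\varphi\|_{C^{0,a}}$. Constants below may depend on these two norms, and $\|u\|_\infty\le C$.

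Fix a smooth embedding $\iota$ of a neighbourhood of $\bar\Omega$ in a Euclidean space. Write $|x-y|$ for the resulting distance, and $d(x)$ for the distance to $\partial\Omega$.

**Step 1: the boundary.** We show that
$$|u(x)-u(x')|\le C|x-x'|^b\qquad(x\in\bar\Omega,\ x'\in\partial\Omega). \tag{5.1}$$
We may assume $0<r=|x-x'|\le1$. Extend $\varphi$ to a $C^{0,a}$ function and mollify it at scale $r^{1/2}$. This gives $\varphi_r$ with $|\varphi_r-\varphi|\le Cr^{a/2}$ and $\|\varphi_r\|_{C^2}\le Cr^{a/2-1}$.

Put $T=r^{-q/p}$. Lemma 4.1 and the maximum principle for psh functions give
$$\varphi_r-Cr^{a/2}+C(r^{a/2-1}+T)\rho+U(f1_{\{f>T^n\}},0)\ \le\ u\ \le\ \varphi_r+Cr^{a/2}-Cr^{a/2-1}\rho .$$
We have $|\rho(x)|\le Cr$ and $\|f1_{\{f>T^n\}}\|_q^{1/n}\le CT^{1-p/q}=Cr^{1-q/p}$. This proves (5.1).

**Step 2: a sup-convolution.** Let $0<\alpha\le\min(b,\frac14,\frac\gamma2)$, to be fixed below. Let
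$$M=\max_{x\ne y}\frac{u(y)-u(x)}{|x-y|^\alpha}$$
be attained at $(x_0,y_0)$. Put $\delta=|x_0-y_0|$ and $s=2^{1/\alpha}\delta$. To bound $M$, we may assume that $M\ge1$ and that $s$ is smaller than a fixed constant. Define
$$P(t)=2M\big((t+\delta^2)^{\alpha/2}-\delta^\alpha\big),\qquad v(x)=\max_{y\in\bar\Omega}\big[u(y)-P(|x-y|^2)\big].$$
Taking $y=y_0$ gives
$$v(x_0)\ge u(x_0)+(1-\alpha)M\delta^\alpha. \tag{5.2}$$
Let $y$ be a maximizer for $x$, and let $t=|x-y|^2$. Then $P(t)\le u(y)-u(x)\le Mt^{\alpha/2}$, so $(t+\delta^2)^{\alpha/2}\le2\delta^\alpha$. Therefore
$$|x-y|\le s,\qquad tP'(t)+t^2|P''(t)|\le4\alpha M\delta^\alpha. \tag{5.3}$$

We claim that $\tilde v=v+C_1\alpha M\delta^\alpha\rho$ is psh on $\{d>s\}$, with $C_1$ independent of $\alpha$.

Let $d(x)>s$. The maximizer $y$ is then an interior point, so $|Du(y)|\le Ct^{1/2}P'(t)$. In a chart containing $x$ and $y$, put
$$A=\tfrac12\big(I-J(y)J(x)\big),\qquad \Theta(x')=y+A(x'-x).$$
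Then $AJ(x)=J(y)A$ and $|A-I|\le Ct^{1/2}$. By (2.1),
$$H_x(u\circ\Theta)(\xi,\xi)=H_y(u)(A\xi,A\xi)+Du(y)\cdot\big(A\Gamma_x(\xi)-\Gamma_y(A\xi)\big)\ge-CtP'(t)|\xi|^2 .$$
The map $\iota\circ\Theta-\iota$ and its first two derivatives are $O(t^{1/2})$ at $x$. Hence $R=|\iota\circ\Theta-\iota|^2$ satisfies $R(x)=t$ and $|DR|+|D^2R|\le Ct$ at $x$.

By (5.3), the smooth function $u\circ\Theta-P\circ R$ therefore has $H\ge-C\alpha M\delta^\alpha I$ at $x$. It touches $v$ from below at $x$. Every smooth function touching $v$ from above at $x$ thus satisfies the same lower bound. This proves the claim.

Now fix $\alpha$ so that also $\alpha(1+C_1\|\rho\|_\infty)\le\frac14$. By (5.2), $\tilde v(x_0)-u(x_0)\ge\frac34M\delta^\alpha$.

**Step 3: comparison.** Let
$$E=\{\tilde v>u+\tfrac12M\delta^\alpha\},$$
and let $C_2>1$ be a large constant depending only on a fixed finite atlas. Where $d\le C_2s$, (5.1) and (5.3) give $\tilde v-u\le Cs^b\le2C\delta^\alpha$. So either $M\le4C$ and we are done, or $E\subset\{d>C_2s\}$.

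In the latter case we use a device from [GLZ]. The function $\tilde v-\frac12M\delta^\alpha+U(f1_E,0)$ is a subsolution for $f$ on $E$, and it is at most $u$ on $\partial E$. Lemma 4.1, evaluated at $x_0$, gives
$$\tfrac14M\delta^\alpha\le C\|f1_E\|_q^{1/n}\le C\lambda(E)^\gamma. \tag{5.4}$$

**Step 4: the measure of $E$.** Fix $L=L_\beta$ and put $k=(u+\|u\|_\infty)^2$, so that $Lk\ge c|du|^2$. Since $\rho=0$ on $\partial\Omega$, two integrations by parts give
$$\int_\Omega(-\rho)|du|^2\lambda\le C\int_\Omega(-\rho)Lk\,\lambda\le C\|k\|_\infty\le C .$$

For $x\in E$ we have $\sup_{|y-x|\le s}u(y)-u(x)\ge\frac12M\delta^\alpha$. The local maximum principle [GT, Theorem 9.20] bounds the supremum of an $L$-subharmonic function on a ball by a constant times its $L^2$ mean on the doubled ball. Applied to $u-u(x)$ in a chart, it gives
$$M^2\delta^{2\alpha}\le Cs^{-2n}\int_{|h|\le Cs}|u(x+h)-u(x)|^2\,dV(h).$$
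By the choice of $C_2$, the segments from $x$ to $x+h$ lie in $\{d>s\}$. Integrating over $E$, chart by chart, we obtain
$$M^2\delta^{2\alpha}\lambda(E)\le Cs^2\int_{\{d>s\}}|du|^2\lambda\le Cs .$$
Hence $\lambda(E)\le C_\alpha\delta^{1-2\alpha}\le C_\alpha\delta^{1/2}$. By (5.4), $M\le C_\alpha\delta^{\gamma/2-\alpha}\le C_\alpha$. This completes the proof of Theorem A. ∎

## 6. The obstruction in dimension at least three

We construct test functions whose complex Hessian is nonnegative only on a very small set, and has comparatively small determinant there.

### 6.1. The model

Let $J_*$ be the structure (1.3), and let $H_*$ be its Hessian. In this section $\zeta=x+iy$. The structure $J_*$ is invariant under translations in $x,z,w$, and under the dilations
$$\delta_t(\zeta,z,w)=(t\zeta,\ t^{1/2}z,\ t^{3/2}w),\qquad \det\nolimits_{\mathbb R}\delta_t=t^{\,n+2m+1}.$$
A disc $(\zeta,z,w)(\tau)$ is $J_*$-holomorphic exactly when $\zeta$ and $z$ are holomorphic and $\partial w_j/\partial\bar\tau+y\,\overline{z_j'}=0$ for $j\le m$.

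Let $a\in\mathbb C^m$, regarded also as a vector in $\mathbb C^{n-m-1}$ by adding zeros. The following three discs are $J_*$-holomorphic. The last column gives the Laplacian at $\tau=0$ of a function $\Psi(y,w)$ along the disc.

| | Condition | Disc | Laplacian |
|---|---|---|---|
| (i) | none | $(\zeta+\tau,\ z,\ w)$ | $\Psi_{yy}$ |
| (ii) | $y\ne0$ | $(\zeta,\ z-\bar a\tau/(2y),\ w+a\operatorname{Re}\tau)$ | $D^2_w\Psi(a,a)$ |
| (iii) | $y=0$ | $(\zeta+\tau,\ z+i\bar a\tau,\ w+a(\operatorname{Im}\tau)^2)$ | $\Psi_{yy}+2D_w\Psi\cdot a$ |

Here $D_w$ and $D_w^2$ are real derivatives.

**Lemma 6.1.** *Let $0<\alpha<1$. There is a continuous function $s(y,w)$, comparable to $|y|+|w|^{2/3}$ and smooth where positive, with $s\circ\delta_t=ts$ and the following property. Where $0<s\le1$, the least eigenvalue of $H_*(s^\alpha)$ is at most $-c\,s^{\alpha-1}$, for a constant $c>0$.*

*Proof.* Convolve $\max(0,\ell)$ with a wide even bump function. This gives a smooth convex function $g(\ell)$, equal to $0$ for $\ell\ll0$ and to $\ell$ for $\ell\gg0$, with $0\le g'\le1$ and $g''<(1-\alpha)/3$. Put
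$$s=|y|\exp g\Big(\log\frac{|w|^{2/3}}{|y|}\Big),\qquad \Psi=s^\alpha .$$
Near points with $w=0$, $y\ne0$ we have $s=|y|$. Near points with $y=0$, $w\ne0$ we have $s=|w|^{2/3}$. So $s$ has the stated regularity, size and homogeneity.

We show that $H_*(\Psi)$ has a negative direction wherever $s>0$. If $w=0$, then $\Psi_{yy}<0$, and we use (i). If $y=0$, then $\Psi_{yy}=0$, and we use (iii) with $a=-w$.

Otherwise put $r=|w|$, $A=\alpha(1-g')$ and $A'=\frac23\alpha g'$. Then
$$y^2\Psi_{yy}=(A^2-A+\alpha g'')\Psi,\qquad r^2\Psi_{rr}=\big(A'^2-A'+\tfrac49\alpha g''\big)\Psi .$$
Since $0\le A,A'\le\alpha$ and $A+A'\ge\frac23\alpha$,
$$y^2\Psi_{yy}+r^2\Psi_{rr}\le\big(-\tfrac23\alpha(1-\alpha)+2\alpha g''\big)\Psi<0 .$$
So (i), or (ii) with $a=w$, gives a negative direction.

By translation invariance and compactness, at every point of $\{s=1\}$ there is a unit vector $\xi$ with $H_*(\Psi)(\xi,\xi)\le-c$. Apply $\delta_t$ with $t\le1$. At the image point, $H_*(\Psi)(\delta_t\xi,\delta_t\xi)\le-ct^\alpha$ and $|\delta_t\xi|^2\le t$. The lemma follows. ∎

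Fix a smooth function $0\le\chi\le1$ with $\chi=0$ on $[0,\frac14]$ and $\chi=1$ on $[\frac12,\infty)$. For $0<\sigma,\kappa\le1$ define
$$\Psi_\sigma=\chi(s/\sigma)\,s^\alpha,\qquad \Phi_\sigma=\Psi_\sigma+\kappa(x^2+|z|^2),$$
$$G=\{s<1,\ x^2+|z|^2<1\},\qquad E_\sigma=G\cap\{s<\sigma\}.$$
Let $G'=\{s^\alpha+\kappa(x^2+|z|^2)<\kappa/2\}$, a nonempty open subset of $G$. Then
$$\Phi_\sigma\ge\kappa\ \text{ on }\partial G,\qquad \Phi_\sigma\le\kappa/2\ \text{ on }G',\qquad \operatorname{vol}(E_\sigma)\le C\sigma^{3m+1}. \tag{6.1}$$
Put
$$\nu=2m+1+n(1-\alpha).$$

**Lemma 6.2.** *There are $\kappa,C>0$, independent of $\sigma$, with the following property. Suppose $\|J-J_*\|_{C^1(\bar G)}\le\kappa\sigma^2$. Then every point of $G$ at which $H_J(\Phi_\sigma)\ge0$ lies in $E_\sigma$, and at such a point*
$$\big(\det H_J(\Phi_\sigma)\big)^{1/2}\le C\sigma^{-\nu}.$$

*Proof.* By homogeneity, $|D\Psi_\sigma|+|D^2\Psi_\sigma|\le C\max(s,\sigma)^{\alpha-3}$ on $G$. So (2.1) gives
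$$|H_J(\Phi_\sigma)-H_*(\Psi_\sigma)|\le C\kappa\max(s,\sigma)^{\alpha-1}. \tag{6.2}$$
For small $\kappa$, Lemma 6.1 shows that $H_J(\Phi_\sigma)$ has a negative eigenvalue wherever $s\ge\sigma$.

On $E_\sigma$ we use the identity $\Psi_\sigma\circ\delta_\sigma=\sigma^\alpha\Psi_1$, the bound (6.2), and $|\delta_\sigma\xi|^2\le\sigma|\xi|^2$. They give
$$H_J(\Phi_\sigma)(\delta_\sigma\xi,\delta_\sigma\xi)\le C\sigma^\alpha|\xi|^2 .$$
If the form is nonnegative, taking determinants yields $(\det H_J(\Phi_\sigma))^{1/2}\,\sigma^{n+2m+1}\le C\sigma^{n\alpha}$. ∎

### 6.2. A density without subsolutions

**Proposition 6.3.** *Let $J$ be defined near $0\in\mathbb R^{2n}$, and put $\sigma_j=2^{-j}$. Suppose there are linear maps $\Lambda_j\to0$, $j\ge j_0$, with*
$$\Delta_j:=\det\Lambda_j\ge e^{-Cj},\qquad \|\Lambda_j^*J-J_*\|_{C^1(\bar G)}\le\kappa\sigma_j^2 .$$
*Suppose also that, for some $p>1$,*
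$$\sum_j j^{n+1}\,\sigma_j^{-\nu+(3m+1)/p}\,\Delta_j^{-1+1/p}<\infty. \tag{6.3}$$
*Then*
$$f=\sum_{j\ge j_0}j^{n+1}\sigma_j^{-\nu}\Delta_j^{-1}\,1_{\Lambda_j(E_{\sigma_j})}$$
*belongs to $L^p$ and has no subsolution on any neighbourhood of $0$.*

*Proof.* By (6.1), the sum (6.3) bounds $\|f\|_p$ up to a constant.

Suppose $v$ is a subsolution near $0$. We may assume $v\le-1$. By Lemma 2.3, $e^{-cv}$ is integrable near $0$ for some $c>0$. Since $\operatorname{vol}(\Lambda_jG')\ge c'e^{-Cj}$, there is $C'>0$ such that
$$\sup_{\Lambda_jG'}v>-C'j\qquad\text{for all large }j .$$

Put $M_j=2C'j/\kappa$. By (6.1), the upper semicontinuous function $v\circ\Lambda_j-M_j\Phi_{\sigma_j}$ is at most $-\kappa M_j$ on $\partial G$, and it exceeds $-\kappa M_j$ somewhere in $G'$. So it attains its maximum at a point $P\in G$.

Since $v\circ\Lambda_j$ is psh for $\Lambda_j^*J$, the Hessian of $\Phi_{\sigma_j}$ for that structure is nonnegative at $P$. By Lemma 6.2, $P$ lies in the open set $E_{\sigma_j}$. On this set $v\circ\Lambda_j$ is a subsolution, relative to $dV$, for the constant $c\,j^{n+1}\sigma_j^{-\nu}$. Lemma 2.1, (2.2) and Lemma 6.2 give
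$$c\,j^{n+1}\sigma_j^{-\nu}\le CM_j^n\sigma_j^{-\nu}\le Cj^n\sigma_j^{-\nu}.$$
This is false for large $j$. ∎

**Proof of Theorem B(b).** Take $J=J_*$ and $\Lambda_j=\delta_{1/j}$. Then $\Lambda_j^*J=J_*$, and $\Delta_j$ is a power of $j$. Condition (6.3) holds if $\nu p<3m+1$. Since $p<(3m+1)/(2m+1)$, this is true for $\alpha$ close to $1$. ∎

### 6.3. Arbitrary non-integrable structures

Take $m=1$, and write $z=(z_1,z')$ with $z'\in\mathbb C^{n-3}$. Put
$$S_\varepsilon(\zeta,z_1,z',w)=(\varepsilon\zeta,\ \varepsilon z_1,\ \varepsilon^2z',\ \varepsilon^2w),\qquad \det\nolimits_{\mathbb R}S_\varepsilon=\varepsilon^{4n-4}.$$

**Lemma 6.4.** *Suppose $n\ge3$ and the Nijenhuis tensor of $J$ is nonzero at $x_0$. Then there are coordinates centred at $x_0$ in which $\|S_\varepsilon^*J-J_*\|_{C^1(\bar G)}\le C\varepsilon$ for small $\varepsilon$.*

*Proof.* Choose coordinates $Z\in\mathbb C^n$ with $J(0)=J_0$. With summation over repeated indices, the $(1,0)$-forms have a basis
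$$\theta^l=dZ^l+(b^l_{jk}Z^k+c^l_{jk}\bar Z^k)\,d\bar Z^j+O(|Z|^2).$$
Replace $Z^l$ by $Z^l+b^l_{jk}Z^k\bar Z^j+\frac12c^l_{jk}\bar Z^j\bar Z^k$, and replace $\theta^l$ by $\theta^l+b^l_{jk}\bar Z^j\theta^k$. We obtain
$$\theta^l=dZ^l+c^l_{jk}\bar Z^k\,d\bar Z^j+O(|Z|^2),\qquad c^l_{jk}=-c^l_{kj}. \tag{6.4}$$
The $(0,2)$-parts of the forms $d\theta^l$ represent the Nijenhuis tensor. Hence the skew, conjugate-bilinear map $c(e,e')=(c^l_{jk}\bar e^j\bar e'^k)_l$ is not zero.

There are $e,e'$ such that $e$, $e'$, $c(e,e')$ are linearly independent over $\mathbb C$. Otherwise $e\wedge e'\wedge c(e,e')$ would vanish as a polynomial in $e,e',\bar e,\bar e'$. We could then treat the conjugate variables as independent, and obtain $e\wedge e'\wedge c(a,a')=0$ for all $e,e',a,a'$. Since $n\ge3$, this forces $c=0$.

After a complex linear change we may therefore name the coordinates $(\zeta,z_1,z',w)$ so that $c(\partial_{z_1},\partial_\zeta)=\frac i4\partial_w$.

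Give $\zeta,z_1$ weight $1$ and the other coordinates weight $2$, and let $\mu_l$ be the weight of $Z^l$. In $\varepsilon^{-\mu_l}S_\varepsilon^*\theta^l$, the term with coefficient $c^l_{jk}$ is multiplied by $\varepsilon^{\mu_j+\mu_k-\mu_l}$. The remainder in (6.4) contributes $O(\varepsilon)$ in $C^1$ on compact sets. So, up to $O(\varepsilon)$, the rescaled basis is
$$d\zeta,\qquad dz_k,\qquad \theta=dw+\tfrac i4(\bar\zeta\,d\bar z_1-\bar z_1\,d\bar\zeta).$$

Finally put $\tilde w=w+\frac i2\zeta\bar z_1-\frac i4\bar\zeta\bar z_1$. This change of coordinates commutes with $S_\varepsilon$, and
$$d\tilde w+y\,d\bar z_1=\theta+\tfrac i2\bar z_1\,d\zeta .$$
In the new coordinates the limit structure is $J_*$. ∎

**Proof of Theorem B(a).** Use the coordinates of Lemma 6.4. Take $\Lambda_j=S_{\varepsilon_j}$ with $\varepsilon_j=\kappa'\sigma_j^2$, where $\kappa'>0$ is small. The first two hypotheses of Proposition 6.3 hold, and $\Delta_j$ is a constant multiple of $\sigma_j^{8n-8}$. Since $\nu=3+n(1-\alpha)$, condition (6.3) holds if
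$$\frac{8n-4}{p}>8n-5+n(1-\alpha).$$
For $p<(8n-4)/(8n-5)$ this is true when $\alpha$ is close to $1$. ∎

**Proof of Corollary C.** Statement (3) implies (1) by §3.2 and Proposition 3.5. Statement (1) implies (2) by §4. If (3) fails, then $n\ge3$ and, by the Newlander–Nirenberg theorem, the Nijenhuis tensor is nonzero at some point. A small coordinate ball about that point is strictly pseudoconvex, and Theorem B(a) shows that (2) fails on it. ∎
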